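\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{2+1 flavors equation of state at zero temperature beyond the pole threshold of the Dyson-Schwinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytic equations of state (EOS) for cold quark matter are often obtained by shifting the frequency in a vacuum Dyson-Schwinger propagator with complex conjugate poles. This is justified only while the density vanishes. We go beyond that region in the rainbow truncation, at arbitrary coupling and with a finite ultraviolet regulator. Under two explicit conditions on the vacuum solution, we prove that the gap equation has a locally unique solution just above the pole threshold. We also prove, at any chemical potential and without a spectral representation, that the quark number density is a signed sum of Fermi volumes, including those of Fermi surfaces at nonzero Euclidean frequency. The resulting onset law is independent of the pole residues. For published 2+1 flavors pole parameters, the density and pressure at threshold are 2.6 ($u$, $d$) and 2.5 ($s$) times those of the shifted propagator. Neutral matter in chemical equilibrium has strictly lower energy with 2+1 flavors than with 2 flavors once $\mu_d$ exceeds the real part of the strange pole mass, whatever the order of the onset, and we bound the gain from both sides.

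\bigskip
\noindent PACS Number(s): 12.38.Lg, 21.65.Mn, 21.65.Qr
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

At low energies, Quantum Chromodynamics (QCD) dresses its quarks so strongly that their propagator bears little resemblance to that of a free particle. Chiral symmetry breaking produces a large, momentum dependent mass. In the rainbow truncation of the Dyson-Schwinger equations (DSEs), the nearest singularities of the propagator are typically a pair of complex conjugate poles, a feature often associated with confinement.

These singularities also govern the equation of state (EOS) of cold matter, which is needed for compact stars. Perturbation theory~\cite{Kurkela} applies only at very high density, and functional methods are among the few tools available below it~\cite{FischerPawlowski}. At zero temperature the density vanishes up to a critical chemical potential, which is the Silver Blaze property~\cite{Cohen}. The vacuum propagator with $p_4\to p_4+i\mu$ solves the gap equation until the shifted contour meets the first pole~\cite{Zong05,Chen}. This threshold has been related to the onset of nuclear matter~\cite{BaiLiu,Fukushima}. At higher $\mu$ the gap equation is solved numerically, usually in the chirally restored phase and often with a damped interaction~\cite{Chen,BaiLiu,Zheng}.

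The analytic treatments keep the shifted propagator above the threshold~\cite{ZongSun}. In this way Xu, Yan, Cui and Zong~\cite{Xu} obtained a 2+1 flavors EOS from a fit with three pairs of poles. They found a critical chemical potential for each flavor, and observed numerically that strange quarks lower the energy per baryon. The most recent study known to us, by Li and Huang~\cite{LiHuang}, determines the poles by two independent methods and then uses the same shift. In both works a pole contributes to the density in proportion to its residue. Above the threshold, however, the shifted propagator is no longer a self-consistent solution.

A different route is the theorem of Luttinger and Ward~\cite{LW}, whose formulation through winding numbers is familiar in condensed matter~\cite{Seki,Volovik}. Nickel, Wambach and Alkofer~\cite{Nickel} carried it over to the quark DSE. Using a spectral representation, they expressed the density through the sign of the propagator's denominator at $p_4=0$. That representation excludes complex poles. Complex poles are known to enter the trace of the logarithm of a model propagator with unit weight~\cite{Benic}, but this does not determine how the rainbow self-energy responds to the medium.

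In this paper we construct the self-consistent solution above the threshold and obtain its density exactly in terms of its Fermi momentum. For a leading pair of pole masses $a\pm ib$ and $\delta=\mu-a\to0^+$, the density of one flavor is
\begin{equation}
\rho=\frac{2N_c}{3\pi^2}\left[\frac{2(a^2+b^2)}{a}\,\delta\right]^{3/2}+O(\delta^2).
\label{main}
\end{equation}
The leading factor 2 counts the poles. In its place Refs.~\cite{Xu,LiHuang} have twice the real part of the residue, and the sign rule of Ref.~\cite{Nickel} would give zero. To our knowledge, neither the existence of this solution nor Eq.~(\ref{main}) has been established before. Section~\ref{dse} states the assumptions and constructs the solution. Section~\ref{eos} derives a density formula valid at every $\mu$ and compares 2 flavors with 2+1 flavors. Section~\ref{summary} discusses the scope of the results.

\section{Dyson-Schwinger equation at zero temperature and finite chemical potential}\label{dse}

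Write $p=(\vec p,t)$ and $\int_q=\int d^4q/(2\pi)^4$. After division by the field renormalization constant $Z_2$, the rainbow gap equation of one flavor is
\begin{align}
S^{-1}(p)&=i\vec\gamma\cdot\vec p+i\gamma_4(t+i\mu)+m_0+\Sigma(p),\nonumber\\
\Sigma(p)&=(KS)(p)\equiv\int_q\D_{\alpha\beta}(p-q)\gamma_\alpha S(q)\gamma_\beta .
\label{gap}
\end{align}
Here $m_0$ is the bare mass, and $\D$ contains the coupling, the color factor and the renormalization constants. We take $\D$ to be real, $O(4)$ covariant and independent of $\mu$, with
\begin{align}
&\D_{\alpha\beta}(k)=\D_{\beta\alpha}(k)=\D_{\alpha\beta}(-k),\label{sym}\\
&|\partial^j\D(k)|\le C|k|^{-j}(1+k^2)^{-3},\quad j=0,1,2.\label{ker}
\end{align}
These conditions cover the Gaussian model of Ref.~\cite{Chen}. They also cover the Landau gauge Qin-Chang model~\cite{QC} of Refs.~\cite{Xu,LiHuang}, including its ultraviolet tail and its direction dependence at $k=0$, when it is regulated by $(1+k^2/\Lambda^2)^{-2}$ with any finite $\Lambda$. No smallness of $\D$ is required. Throughout, $C$ and $c$ are positive constants that may change from line to line.

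We consider isotropic functions, that is, those of the form
\begin{equation}
S^{-1}=i\vec\gamma\cdot\vec p\,A+i\gamma_4V+B,
\label{form}
\end{equation}
with scalar functions of $\vec p^{\,2}$ and $t$. This form is preserved by $K$, by inversion and by $X\mapsto SXS$. We have $S=N/F$ and $\det S^{-1}=F^2$, where
\begin{align}
N&=-i\vec\gamma\cdot\vec p\,A-i\gamma_4V+B,\nonumber\\
F&=\vec p^{\,2}A^2+V^2+B^2 .
\end{align}
In the vacuum solution $S_{\rm vac}$, the functions $A$ and $B$ are real and depend only on $x=p^2$. There $V=tA$ and $F=\Phi(x)\equiv xA^2+B^2$. We make two assumptions, both about the vacuum.

(H1) There is a mass $m=a+ib$, with $a>0$ and $b\ge0$, such that $A$ and $B$ are analytic inside the parabolic region $\{\vec p^{\,2}+(t+i\mu)^2:|\mu|\le a\}$ and continuously differentiable up to its boundary. In this closed region the self-energy tends to zero at infinity, and the only zeros of $\Phi$ are simple zeros at $-m^2$ and $-m^{*2}$.

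(H2) The equation $X=-K(S_{\rm vac}XS_{\rm vac})$ has no nonzero bounded isotropic solution.

The first says that the nearest singularities are simple poles, as the pole fits presuppose. The second says that the ladder Bethe-Salpeter equation has no massless bound state of the form (\ref{form}). The pion is not of this form.

We first approach the threshold from below. Put $S_\mu(p)=S_{\rm vac}(\vec p,t+i\mu)$. With the real gluon momentum as integration variable, both sides of the vacuum gap equation are analytic for $|\mathrm{Im}\,t|<a$. Hence $S_\mu$ solves Eq.~(\ref{gap}) for $0\le\mu<a$~\cite{Zong05,Chen}.

Since $\mathrm{Re}\sqrt{\vec p^{\,2}+m^2}$ increases with $\vec p^{\,2}$, the limit $S_a$ is singular only at $\vec p=0$, $t=\mp b$. We display the formulas near $t=-b$; the other point follows from $m\to m^*$. With $\tau=t+b$, $\xi=\vec p^{\,2}$ and $\delta=\mu-a$,
\begin{equation}
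x+m^2=\xi+2im(\tau+i\delta)+(\tau+i\delta)^2.
\label{local}
\end{equation}
After division by $2m$, the linear terms have real part $a\xi/(2|m|^2)-\delta$ and imaginary part $\tau-b\xi/(2|m|^2)$. Near the singular point we therefore have
\begin{equation}
|S_\mu|\le \frac{C}{|\tau|+\xi},\qquad \mu\le a .
\label{dom}
\end{equation}
This bound is locally square integrable with $d^4p=2\pi\sqrt\xi\,d\xi\,d\tau$. By dominated convergence, $S_a$ solves Eq.~(\ref{gap}) at $\mu=a$. For the same reason the operators
\begin{equation}
L_\mu X=-K(S_\mu XS_\mu),
\end{equation}
acting on bounded continuous isotropic functions, converge in norm to $L_a$.

The spectrum of $L_\mu$ does not depend on $\mu$, by an argument of Combes-Thomas type~\cite{CT}. For complex $\mu$ with $|\mathrm{Re}\,\mu|<a$, the family $L_\mu$ is analytic. Each member is compact, since it maps the unit ball to an equicontinuous set that decays uniformly at infinity. By the analytic Fredholm theorem~\cite{Kato}, a given nonzero number is then an eigenvalue either for all $\mu$ in the strip or only on a discrete set. An imaginary change of $\mu$ is a translation in $t$ and leaves the spectrum unchanged, so such a discrete set is empty. By (H2), the spectrum stays a fixed distance from 1.

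If 1 were an eigenvalue of the compact limit $L_a$, it would be isolated, and $L_\mu$ would have eigenvalues tending to 1. Thus $1-L_a$ is invertible. Differentiating Eq.~(\ref{gap}) in $t$ for $\mu<a$ and letting $\mu\to a$ now gives the Ward identity
\begin{equation}
\Gamma\equiv i\partial_tS_a^{-1}=-(1-L_a)^{-1}\gamma_4 .
\label{ward}
\end{equation}

For $\delta>0$ we look for a solution $S_Y=(S_a^{-1}+Y)^{-1}$, with denominator $F_Y$. Equation~(\ref{gap}) becomes
\begin{equation}
Y=-\delta\gamma_4+K(S_Y-S_a).
\label{Yeq}
\end{equation}
The implicit function theorem cannot be applied directly, because $S_Y$ has moving singularities inside the integration domain. We treat them separately.

In the estimates we measure momenta in units of $a$. Let $\|Y\|_j$ be the sum of the supremum norms of the derivatives of $Y$ up to order $j$, with second derivatives understood almost everywhere. The basic estimate, uniform in $\vec p$ and in $|\tau_*|,|\xi_*|\le1$, is
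\begin{equation}
\int\limits_{|\vec q|<r,\ |\tau|<1}\!\!
\frac{d^3q\,d\tau\;|\vec p-\vec q|^{-2}}{|\tau-\tau_*|+|\vec q^{\,2}-\xi_*|}\le Cr^{1/4}
\label{basic}
\end{equation}
for $r\le1$. Indeed, the $\tau$ integral gives a logarithm of $|\vec q^{\,2}-\xi_*|$, whose $L^4$ norm is bounded. The $L^{4/3}$ norm of $|\vec p-\vec q|^{-2}$ on the ball is at most $Cr^{1/4}$, and H\"older's inequality applies. Since $|\partial^j\D(k)|\le C|\vec k|^{-2}$ for $j\le2$, Eqs.~(\ref{dom}) and (\ref{basic}) show that $S_a^{-1}$ has bounded second derivatives.

Next we locate the zeros of $F_Y$ for $\|Y\|_2\le\eta_2$. On the rectangle $|\tau|\le h$, $0\le\xi\le h^2$, write
\begin{equation}
F_Y=\Phi'\,(2im\tau+\xi)+e_Y(\tau,\xi),
\label{lin}
\end{equation}
with $\Phi'=\Phi'(-m^2)\neq0$. The Lipschitz constant of $e_Y$ in $(\tau,\xi)$ can be made as small as we wish by choosing $h$ and $\eta_2$ small. For the denominator $F_a$ of $S_a$, this follows from (H1). The difference $F_Y-F_a$ is rotation invariant and has first and second derivatives of order $\eta_2$. Its spatial gradient is therefore $O(\eta_2|\vec p|)$, and its $\xi$ derivative is $O(\eta_2)$.

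Extend $e_Y$ to the $(\tau,\xi)$ plane by nearest-point projection onto the rectangle. Because $a\ne0$, the first term of Eq.~(\ref{lin}) is an invertible real-linear map onto $\mathbb C$. The extended $F_Y$ is thus bi-Lipschitz and has exactly one zero $(\tau_Y,\xi_Y)$, with
\begin{align}
&|F_Y|\ge c\,(|\tau-\tau_Y|+|\xi-\xi_Y|),\label{lower}\\
&|\tau_Y-\tau_{Y'}|+|\xi_Y-\xi_{Y'}|\le C\|Y-Y'\|_0 .\label{move}
\end{align}
On the rectangle we also have $|\partial_tF_Y|\ge c$ and $\mathrm{Im}(\partial_tF_Y/\partial_\xi F_Y)>0$, since this ratio is close to $2im$. We now fix $h$ and $\eta_2$, with $h<b$ if $b>0$.

For $r<h$ let $\chi(q)=\theta(r-|\vec q|)\chi_1(q_4)$. Here $\chi_1$ is smooth, equals 1 within $h/2$ of $\pm b$, and is supported within $h$ of these points. We split $K(S_Y-S_a)=G(Y)+L'Y+H(Y)$, where
\begin{align}
G(Y)&=K[\chi(S_Y-S_a)],\nonumber\\
L'Y&=-K[(1-\chi)S_aYS_a],\nonumber\\
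H(Y)&=K[(1-\chi)(S_Y-S_a+S_aYS_a)].
\end{align}
Constants that may depend on $r$ are denoted by $C_r$.

Consider first the singular part $G$. Equations~(\ref{basic}) and (\ref{lower}) give
\begin{equation}
\|G(Y)\|_2\le Cr^{1/4}.
\label{G2}
\end{equation}
To compare $G(Y)$ with $G(Y')$, set $X=Y-Y'$ and evaluate $N$ and $F$ at $Y_\lambda=Y'+\lambda X$, $0\le\lambda\le1$. For $j=0,1$ and $\vec q\ne\vec p$, define
\begin{equation}
I(\lambda)=\int dq_4\,\frac{\phi}{F},\quad
\phi=\chi\,\partial^j\D_{\alpha\beta}(p-q)\gamma_\alpha N\gamma_\beta .
\end{equation}
As long as $\xi_{Y_\lambda}\ne\vec q^{\,2}$, an integration by parts yields
\begin{equation}
\frac{dI}{d\lambda}=\int\frac{dq_4}{F}
\left[\partial_\lambda\phi-\partial_{q_4}\!\left(\frac{\phi\,\partial_\lambda F}{\partial_{q_4}F}\right)\right].
\end{equation}
The bracket is at most $C\|X\|_1|\vec p-\vec q|^{-2}$. By Eq.~(\ref{basic}), the integral over $\lambda$ and $\vec q$ is at most $Cr^{1/4}\|X\|_1$.

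When $\xi_{Y_\lambda}$ passes through $\vec q^{\,2}$, the function $I$ jumps. To find the jump, write $I=-\int dq_4\,\partial_{q_4}(\phi/\partial_{q_4}F)\ln F$. Only the branch of the logarithm beyond the zero changes, by $\pm2\pi i$. The jump is therefore $\pm2\pi i\phi/\partial_{q_4}F$, evaluated at the zero.

The number of such passages, integrated over $\vec q^{\,2}$, is at most the total variation of $\xi_{Y_\lambda}$. By Eq.~(\ref{move}) this is at most $C\|X\|_0$. Moreover, $d^3q=\frac12|\vec q|\,d\vec q^{\,2}d\Omega$ and $|\vec q|\int d\Omega\,|\vec p-\vec q|^{-j}\le4\pi r^{1-j}$. Adding the two contributions,
\begin{equation}
\|\partial^j[G(Y)-G(Y')]\|_0\le Cr^{1/4}\|X\|_1+Cr^{1-j}\|X\|_0 .
\end{equation}
In the weighted norm $\|X\|_*=\|X\|_0+r^{1/8}\|\partial X\|_0$, this implies
\begin{equation}
\|G(Y)-G(Y')\|_*\le Cr^{1/8}\|Y-Y'\|_* .
\label{Glip}
\end{equation}

For the linear part, Eq.~(\ref{dom}) gives $\int dq_4|S_a|^2\le C/\vec q^{\,2}$ at small $\vec q$. With the angular integral just used, we find
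\begin{align}
\|(L'-L_a)X\|_0&\le Cr\|X\|_0,\nonumber\\
\|\partial L'X\|_0&\le C\ln(1/r)\|X\|_0,\nonumber\\
\|L'X\|_2&\le C_r\|X\|_0 .
\label{Lest}
\end{align}
By the first line, $\mathcal R=(1-L')^{-1}$ exists for small $r$ and is bounded in $\|\cdot\|_0$, uniformly in $r$. By the second line and $\mathcal R=1+L'\mathcal R$, the same holds in $\|\cdot\|_*$.

Finally, $|S_a|\le C_r$ on the support of $1-\chi$, and $\partial^j\D$ is integrable for $j\le2$. For $\|Y\|_0,\|Y'\|_0\le\eta_1$ with $\eta_1$ small, the geometric series for $S_Y$ gives
\begin{equation}
\|H(Y)-H(Y')\|_2\le C_r\eta_1\|Y-Y'\|_0 .
\label{Hest}
\end{equation}

Equation~(\ref{Yeq}) is equivalent to
\begin{equation}
Y=\mathcal T(Y)\equiv\mathcal R\,[-\delta\gamma_4+G(Y)+H(Y)].
\end{equation}
The convex set $\mathcal B=\{\|Y\|_*\le\eta_1,\ \|Y\|_2\le\eta_2\}$ is complete in $\|\cdot\|_*$. On it, $\mathcal T$ has Lipschitz constant at most $Cr^{1/8}+C_r\eta_1$, and $\|\mathcal T(0)\|_*\le C\delta$. From $\mathcal T=-\delta\gamma_4+G+H+L'\mathcal T$ we also obtain
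\begin{equation}
\|\mathcal T(Y)\|_2\le Cr^{1/4}+C_r(\eta_1+\delta).
\end{equation}
Choose first $r$, then $\eta_1$, then $\delta_0$ small. For $0\le\delta\le\delta_0$ the map $\mathcal T$ sends $\mathcal B$ into itself and contracts it by a factor $1/2$.

The gap equation therefore has exactly one solution in $\mathcal B$. It is Lipschitz continuous in $\delta$ and obeys $\|Y\|_0\le C\delta$. By uniqueness it shares the symmetry $Y(\vec p,t)\to\gamma_4Y(\vec p,-t)^\dagger\gamma_4$ of Eq.~(\ref{Yeq}), so that
\begin{equation}
F(\vec p,-t)=F(\vec p,t)^* .
\label{real}
\end{equation}
We call this solution the continuous branch.

It remains to find $\xi_Y$. Equations~(\ref{ward}) and (\ref{Yeq}) give
\begin{align}
Y&=\delta\,\Gamma+(1-L_a)^{-1}KW,\nonumber\\
W&=S_Y-S_a+S_aYS_a .
\label{YW}
\end{align}
Let $U$ be the region $|\tau|+\xi\le c_1\delta$ around each singular point, with $c_1$ a large constant. By Eq.~(\ref{lower}), each of the three terms of $W$ has an absolute integral $O(\delta^{3/2})$ over $U$. Outside $U$ we have $|S_aY|\le1/2$ and $|W|\le C\delta^2|S_a|^3$. The volume of $\{|\tau|+\xi\le u\}$ is proportional to $u^{5/2}$, so this part also contributes $O(\delta^{3/2})$ to $KW$. Hence $Y=\delta\,\Gamma+O(\delta^{3/2})$ uniformly, and on $U$
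\begin{equation}
F_Y=F_a+i\delta\,\partial_tF_a+O(\delta^{3/2}).
\end{equation}

The second derivatives of $F_a$ are locally bounded, so $\partial_tF_a=2im\Phi'+O(\delta^{1/2})$ on $U$. Since $F_a$ depends only on $x$, we also have $\partial_\xi F_a=\partial_tF_a/[2(t+ia)]$. It follows that
\begin{equation}
F_Y=\Phi'\,[\,\xi+2im(\tau+i\delta)\,]+O(\delta^{3/2}).
\end{equation}
The bracket vanishes at $\tau=b\delta/a$, $\xi=2|m|^2\delta/a$. By Eq.~(\ref{lower}), the true zero lies within $O(\delta^{3/2})$ of this point.

After reducing $\delta_0$ if necessary, we conclude the following for $0<\delta\le\delta_0$. On the continuous branch, $F$ vanishes on exactly two spheres if $b>0$, at opposite frequencies near $\pm b$, and on one sphere at $t=0$ if $b=0$. Their radius is given by
\begin{equation}
p_F^2=2M\delta+O(\delta^{3/2}),\qquad M=\frac{a^2+b^2}{a}.
\label{pF}
\end{equation}

\section{Quark number density and EOS for 2 and 2+1 flavors}\label{eos}

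The number density of one flavor is
\begin{equation}
\rho=-N_c\lim_{R\to\infty}\int_{|\vec p|<R}\frac{d^3p}{(2\pi)^3}
\int\frac{dt}{2\pi}\,\tr[\gamma_4S],
\label{rhodef}
\end{equation}
where the $t$ integral is taken first and symmetrically. The usual factor $Z_2$ is contained in our $S$.

We evaluate Eq.~(\ref{rhodef}) at arbitrary $\mu\ge0$ for any isotropic solution of Eq.~(\ref{gap}) that is regular, meaning that $|S|^{3/2}$ is locally integrable and $S=O(1/|p|)$ at infinity. Ordinary Fermi surfaces are allowed, and the continuous branch is regular by Eq.~(\ref{lower}). Neither (H1) nor (H2) is needed. Of the kernel we use only Eq.~(\ref{sym}) and Eq.~(\ref{ker}) for $j\le1$, so it may depend on the medium.

Since $\partial\D\in L^1\cap L^3$, the self-energy of a regular solution is continuously differentiable. Both $\Sigma$ and the convolution of $|\partial\D|$ with $|S|$ are bounded and are $O(1/|p|)$ at infinity. A zero of $F$ at $(\vec p,t_0)$ forces $|S|\ge c/|t-t_0|$, which is not integrable. For almost every $\vec p$ there is thus no zero on the $t$ axis. As $F/t^2\to1$ at both ends of this axis,
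\begin{equation}
\nu(\vec p)=-\frac1{2\pi}\int dt\,\partial_t\arg F(\vec p,t)
\end{equation}
is an integer. It vanishes for large $|\vec p|$, where $F/p^2$ is close to 1.

Following Luttinger and Ward~\cite{LW}, we differentiate $\ln\det S^{-1}$ and obtain
\begin{equation}
-\tr[\gamma_4S]=2i\,\partial_t\ln F-i\,\tr[S\,\partial_t\Sigma].
\label{split}
\end{equation}
The first term gives $2\nu$ under $\int dt/(2\pi)$. The second leads to
\begin{equation}
J_R=\int_{|\vec p|<R}\int_q\partial_4\D_{\alpha\beta}(p-q)\,
\tr[S(p)\gamma_\alpha S(q)\gamma_\beta],
\end{equation}
which converges absolutely at fixed $R$. By Eq.~(\ref{sym}) the integrand is antisymmetric in $p\leftrightarrow q$, so the region $|\vec q|<R$ drops out. The remainder could leave a surface term, and we now show that it does not.

For $|\vec p|<R/2$ and $|\vec q|>R$, Eq.~(\ref{ker}) bounds the $q$ integral of $|\partial\D||S|$ by $CR^{-3}/(R+|t|)$. The $p$ integral of $|S|/(R+|t|)$ is $O(R^2)$. This part is therefore $O(1/R)$.

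For $R/2<|\vec p|<R<|\vec q|$, we replace $S$ by the free propagator $S_{\rm free}$ with the same $\mu$ and $m_0$. The $L^2$ norms in frequency are $O(R^{-1/2})$ for both propagators and $o(R^{-3/2})$ for their difference $-S_{\rm free}\Sigma S$. At fixed $\vec k=\vec p-\vec q$, the allowed $\vec p$ fill a volume of at most $CR^2|\vec k|$. By Young's inequality, the replacement costs at most
\begin{equation}
o(R^{-2})\,R^2\int d^4k\,|\vec k|\,|\partial_4\D(k)|=o(1).
\end{equation}
For $R>2\mu$, a common shift of both frequency contours removes $\mu$ from the free propagators without crossing a pole or changing $p-q$. The trace is then even under $(p,q)\to(-p,-q)$, while $\partial_4\D$ is odd. The free integral vanishes, and so $J_R\to0$.

We have proved that every regular solution satisfies
\begin{equation}
\rho=2N_c\int\frac{d^3p}{(2\pi)^3}\,\nu(\vec p).
\label{count}
\end{equation}
Suppose in particular that $F$ has finitely many zeros $(p_j,t_j)$ with $p_j=|\vec p|>0$, each with nonzero
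\begin{equation}
\sigma_j=\mathrm{sgn}\,\mathrm{Im}\,\frac{\partial_tF}{\partial_{|\vec p|}F}.
\end{equation}
Near such a zero, $F$ is proportional to $t-t_j+(|\vec p|-p_j)\partial_{|\vec p|}F/\partial_tF$. Its argument changes along $t$ by $-\pi\sigma_j$ just inside the sphere and by $+\pi\sigma_j$ just outside. So $\nu$ increases by $\sigma_j$ on entering the sphere, and
\begin{equation}
\rho=\frac{N_c}{3\pi^2}\sum_j\sigma_j\,p_j^3 .
\label{sum}
\end{equation}

The sum includes zeros at every real frequency. Under the symmetry (\ref{real}), half of the winding occurs at $t>0$, so that $\mathrm{sgn}\,F(\vec p,0)=(-1)^{\nu}$. The sign rule of Ref.~\cite{Nickel} therefore fixes only the parity of $\nu$ when no spectral representation is available.

On the continuous branch there are no zeros with $\vec p\ne0$ for $\mu\le a$, so the density vanishes. For $0<\delta\le\delta_0$, every zero has $\sigma_j=+1$, as noted after Eq.~(\ref{move}). Let $n_p=2$ for a complex pair and $n_p=1$ for a real pole. Combining Eqs.~(\ref{pF}) and (\ref{sum}) with $P=\int_0^\mu\rho\,d\mu'$, we arrive at
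\begin{align}
\rho&=\frac{n_pN_c}{3\pi^2}\,p_F^3
=\frac{n_pN_c}{3\pi^2}(2M\delta)^{3/2}+O(\delta^2),\label{rho}\\
P&=\frac{2n_pN_c}{15\pi^2}(2M)^{3/2}\delta^{5/2}+O(\delta^3).\label{P}
\end{align}
This proves Eq.~(\ref{main}).

For comparison, a shifted propagator containing $z/(i\gamma\cdot p+m)$ and its conjugate partner gives~\cite{Xu,LiHuang}
\begin{equation}
\rho_{\rm shift}=\frac{2N_c\,\mathrm{Re}\,z}{3\pi^2}
\left[(\mu^2-a^2)\left(1+\frac{b^2}{\mu^2}\right)\right]^{3/2}.
\end{equation}
The bracket is $2M\delta+O(\delta^2)$. The shift thus has the correct threshold and exponent, but $\rho/\rho_{\rm shift}\to1/\mathrm{Re}\,z$ as $\delta\to0$. Table~\ref{tab} evaluates this ratio for the published pole parameters.

Equation~(\ref{YW}) shows the origin of the difference. The medium changes the self-energy by an amount of order $\delta^{3/2}$. This is too small to affect $p_F$ at leading order, but it is of the same order as the density itself.

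\begin{table}
\caption{Published leading poles, the mass $M$ of Eq.~(\ref{pF}), and the threshold ratio of the self-consistent density to the shifted pole contribution. Masses are in MeV. The last two rows use the analytic continuation and the spectral fit of Ref.~\cite{LiHuang}, whose density contains $Z_2$ explicitly. All entries inherit the uncertainties of the fits.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Flavor & $m$ & $M$ & $\mathrm{Re}\,z$ & $\rho/\rho_{\rm shift}$\\
\hline
$u,d$~\cite{Xu} & $349+111i$ & 384 & 0.3874 & 2.58\\
$s$~\cite{Xu} & $714+215i$ & 779 & 0.4060 & 2.46\\
$u,d$~\cite{LiHuang} & $554+380i$ & 814 & $0.0835Z_2$ & $12.0/Z_2$\\
$u,d$~\cite{LiHuang} & $531+368i$ & 786 & $0.147Z_2$ & $6.8/Z_2$
\end{tabular}
\end{ruledtabular}
\end{table}

We now set $N_c=3$ and impose weak equilibrium, $\mu_s=\mu_d=\mu_u+\mu_e$. Massless electrons contribute $P_e=\mu_e^4/(12\pi^2)$. Electric neutrality and $3\rho_B=\rho_u+\rho_d+\rho_s$ are equivalent to
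\begin{equation}
\rho_u-\rho_e=\rho_B,\qquad \rho_d+\rho_s+\rho_e=2\rho_B .
\label{neutral}
\end{equation}
Near the common threshold $a_l$ of the light quarks, $\rho_e=O(\rho_B^2)$. With a complex pair, their continuous branch has the EOS
\begin{align}
P&=\frac{1+2^{5/3}}{5M_l}\left(\frac{\pi^2}{2}\right)^{2/3}\rho_B^{5/3}+O(\rho_B^2),\nonumber\\
\varepsilon&=3a_l\rho_B+\tfrac32P+O(\rho_B^2).
\end{align}
For the parameters of Ref.~\cite{Xu}, the pressure at given $\rho_B$ is $(0.3874)^{2/3}\approx0.53$ times that of the shifted propagator.

To compare 2 flavors with 2+1 flavors, we must allow for first order transitions to other solutions. From here on, $P_f(\mu)$ is the equilibrium pressure of flavor $f$, namely the largest pressure among its solutions, measured from the vacuum. The flavors decouple for a $\mu$ independent kernel, so their pressures add. We assume the usual thermodynamic properties: $S_{\rm vac}$ is the ground state at $\mu=0$, and $P_f$ is even, convex and grows faster than linearly.

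Let $\mu_f^c$ be the largest $\mu$ with $P_f=0$. Under (H1) and (H2), the continuous branch is one of the competing solutions, and its pressure (\ref{P}) is positive just above $a_f$. Therefore
\begin{equation}
\mu_f^c\le a_f ,
\label{muc}
\end{equation}
whatever the size or sign of $\mathrm{Re}\,z$.

At fixed $\rho_B>0$, define
\begin{align}
E(\mu_d)=\max_{\mu_u}\big[&(\mu_u+2\mu_d)\rho_B-P_u(\mu_u)\nonumber\\
&-P_d(\mu_d)-P_e(\mu_d-\mu_u)\big].
\end{align}
Both $E$ and $E+P_d$ are concave, being partial maxima of jointly concave functions. The energy densities of the two systems are
\begin{equation}
\varepsilon_2=\max_{\mu_d}E,\qquad \varepsilon_{2+1}=\max_{\mu_d}\,(E-P_s).
\end{equation}
Indeed, the conditions for a maximum are Eqs.~(\ref{neutral}), and the maximal value is $\sum_i\mu_i\rho_i-P$. At a first order transition this reproduces the Gibbs construction.

Let $\bar\mu$ be the smallest maximizer of $E$, which is the $d$ quark chemical potential of 2 flavors matter. Then
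\begin{equation}
\varepsilon_2-\varepsilon_{2+1}=\min_\mu\,[E(\bar\mu)-E(\mu)+P_s(\mu)].
\label{gain}
\end{equation}
This vanishes for $0\le\bar\mu\le\mu_s^c$. For $\bar\mu>\mu_s^c$, the minimum is attained in $[\mu_s^c,\bar\mu]$. On this interval $E(\bar\mu)-E(\mu)$ and $P_s(\mu)$ are nonnegative and vanish only at opposite ends, so the minimum is positive. With Eq.~(\ref{muc}) we obtain
\begin{equation}
\varepsilon_{2+1}(\rho_B)<\varepsilon_2(\rho_B)\quad\text{whenever}\quad\bar\mu>a_s .
\label{stable}
\end{equation}
That an additional Fermi sea lowers the energy is an old observation~\cite{Witten}. The input needed in the DSE is Eq.~(\ref{muc}), which guarantees that the self-consistent theory does contain strange quarks there.

The gain can also be bounded. Suppose that $d\rho_d/d\mu_d\ge\kappa>0$ on $[\mu_s^c,\bar\mu]$. Concavity of $E+P_d$ then gives $E(\bar\mu)-E(\mu)\ge\kappa(\bar\mu-\mu)^2/2$ on that interval. Convexity gives $P_s(\mu)\ge P_s(\bar\mu)-\rho_s(\bar\mu)(\bar\mu-\mu)$. Minimizing the sum yields a lower bound, and taking $\mu=\bar\mu$ in Eq.~(\ref{gain}) yields an upper bound:
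\begin{equation}
P_s(\bar\mu)-\frac{\rho_s(\bar\mu)^2}{2\kappa}
\le\varepsilon_2-\varepsilon_{2+1}\le P_s(\bar\mu).
\label{bounds}
\end{equation}
If the strange quark has a complex pair and sets in along its continuous branch, the two bounds agree at leading order, and
\begin{equation}
\varepsilon_2-\varepsilon_{2+1}
=\frac{4(2M_s)^{3/2}}{5\pi^2}\,\delta_s^{5/2}+O(\delta_s^3),
\label{law}
\end{equation}
where $\delta_s=\bar\mu-a_s$. The coefficient does not depend on the phase of the light quarks. For the strange pole of Ref.~\cite{Xu} it is $5.0\times10^3\ \mathrm{MeV}^{3/2}$, against $2.0\times10^3\ \mathrm{MeV}^{3/2}$ for the shifted propagator.

\section{Discussion and Summary}\label{summary}

We have continued the solution of the rainbow gap equation through the point where the complex poles of the quark propagator reach the integration contour. Under (H1) and (H2), this continuation exists and is locally unique. Each pole becomes a Fermi surface at nonzero Euclidean frequency and contributes one full Fermi volume to the density. The leading EOS, Eqs.~(\ref{rho}) and (\ref{P}), is fixed by the pole position alone and replaces the residue weighted expressions of Refs.~\cite{Xu,LiHuang}. The greater stability of 2+1 flavors, seen numerically with shifted propagators in Ref.~\cite{Xu}, holds in the self-consistent theory in the form of Eqs.~(\ref{stable}) and (\ref{bounds}).

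The counting formula (\ref{count}) has the widest range. It holds for every regular solution at every $\mu$, in the chirally broken and restored phases, and also for the damped interactions used in compact star studies~\cite{BaiLiu,Zheng}. For simple zeros it reduces a conditionally convergent integral to the location of the zeros of $F$. It therefore provides an exact test of numerical solutions.

The other results have the following limits. Conditions (H1) and (H2) are assumptions about the vacuum, which we have not proved for a particular kernel. The regulator does not appear explicitly in the final formulas, but we have not shown that the error terms are uniform as $\Lambda\to\infty$. We have not estimated $\delta_0$, and it may be small: for damped couplings, Ref.~\cite{BaiLiu} finds that the chirally broken solution ends within about 1~MeV of the threshold. Baryons, pairing and inhomogeneous phases are outside the truncation, so Eq.~(\ref{stable}) makes no statement about stability against nuclear matter.

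The continuous branch may also be metastable. For massless quarks in a Gaussian model, Ref.~\cite{Chen} finds a first order transition at 0.38~GeV, below the pole threshold of 0.53~GeV. Equations~(\ref{count}), (\ref{muc}), (\ref{stable}) and (\ref{bounds}) are unaffected by such a transition. For the strange quark with an undamped Gaussian kernel, Ref.~\cite{BaiLiu} reports no chirally restored solution. This makes the continuous branch, and hence Eq.~(\ref{law}), a natural candidate for the onset of strangeness in that model.

\end{document}
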